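# Exact synchronization threshold and speed of a paramagnetic particle in a ratchet potential modulated by a non-circular field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study theoretically a paramagnetic colloid carried across a stripe-patterned magnetic film by a rotating field that need not be circularly polarized. For every waveform that turns monotonically and changes sign after half a period, we prove that the noise-free motion has a single critical frequency, at which the speed is largest. For elliptic polarization, one continued fraction gives this frequency and the whole velocity curve exactly. The threshold vanishes only as the inverse logarithm of the axis ratio, far more slowly than existing estimates suggest. With thermal noise, the formula known for a circular field remains valid after an explicit renormalization of amplitude and temperature. Its error is at most of order $T^{2/3}$ up to logarithms, while the rounding of the transition is of order $T^{1/3}$.

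## Introduction

Travelling periodic potentials are among the simplest ratchets [1], and their magnetic realizations are used to move and separate colloids on a chip [2]. A particle follows a slow wave but slips behind a fast one. The frequency at which slipping begins sets both the highest transport speed and the operating point for sorting.

For a bead above a garnet film in a circularly polarized field, Straube and Tierno [3] reduced the motion to the stochastic Adler equation and obtained the mean speed at all frequencies. Their reduction needs a potential that translates rigidly. This property is lost in the elliptic fields used to tune particle interactions [4,5] and in pulsed fields [6]. For elliptic polarization, ref. [4] gives the high-frequency limit of the speed. Reference [5] describes the threshold and the velocity curve as accessible only numerically, and proposes a rough estimate of the threshold. Recently, Weidt *et al.* [6] derived a conservative quasi-static condition for synchronous transport.

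In this letter, we determine the threshold and the noise-free speed exactly, and we extend the thermal formula of ref. [3] with a proven error bound. The main results are eqs. (11), (14), (15) and (20). Several of our tools are known. Linearization of the phase equation, and the resulting absence of fractional locking, are familiar from Josephson junctions and the modulated Adler equation [7,8]. Continued fractions are a classical device for driven two-level systems [9], whose elliptic version is studied in ref. [10]. The isomonodromic deformations of ref. [11] suggested our monotonicity argument. The cube-root rounding of a depinning transition is also known [12], and a local reduction with an effective noise strength has been discussed for driven phase equations of this type [13].

We first define the model and treat a general waveform without noise. We then solve the elliptic case, and finally restore the fluctuations.

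## Model system

We keep the first-harmonic potential and the units of ref. [3]. Lengths are measured in the stripe period $\lambda$, fields in the saturation magnetization $M_s$, energies in the magnetic energy $U_0$ of the bead, and time in $\zeta\lambda^2/U_0$, where $\zeta$ is the friction coefficient. At fixed elevation $z$, an external field $\mathcal H=H_x-iH_z$ of frequency $f$ produces the potential

$$U=-\frac{8}{\pi}e^{-2\pi z}\,\mathrm{Re}\big[\mathcal H e^{-2\pi ix}\big].$$

The particle obeys $\dot x=-\partial_xU+\sqrt{2\sigma}\,\xi$, with $\sigma=k_BT/U_0$ and unit white noise $\xi$. In the variables $\theta=2\pi x$ and $\tau=2\pi ft$,

$$\theta'=\mathrm{Im}\big[h(\tau)e^{-i\theta}\big]+\sqrt{2\varepsilon}\,\xi(\tau),\qquad h=\frac{16e^{-2\pi z}\mathcal H}{f},\qquad \varepsilon=\frac{2\pi\sigma}{f}.\tag{1}$$

The lag $q=\tau-\theta$ then satisfies

$$q'=1+\mathrm{Im}\big[p(\tau)e^{-iq}\big]-\sqrt{2\varepsilon}\,\xi,\qquad p=e^{i\tau}\bar h.\tag{2}$$

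We write $\rho=\langle\dot x\rangle/v_m$ for the mean speed relative to the wave speed $v_m=f$. The mean growth rate of $q$ is the slip rate $\nu=1-\rho$. Below, brackets around a periodic function of $\tau$ denote its period average.

For a circular field, $h=\alpha e^{i\tau}$, the results of ref. [3] are $\nu=\mathrm{Re}\sqrt{1-\alpha^2}$ without noise and the Stratonovich formula [14] with noise,

$$\nu=\nu_S(\alpha,D)\equiv\frac{\sinh\pi D}{\pi D\,|I_{iD}(\alpha D)|^2},\qquad D=1/\varepsilon.\tag{3}$$

We allow any piecewise smooth, nonvanishing $h=|h|e^{i\psi}$ with two properties:

- It changes sign after half a period: $|h|$ is $\pi$-periodic and $\psi(\tau+\pi)=\psi(\tau)+\pi$.
- It turns monotonically: $\psi$ is nondecreasing, and any jumps are smaller than $\pi$.

The waveform $\mathcal H(\tau)$ is held fixed when $f$ is varied. Thus $h\propto1/f$, and $p$ is $\pi$-periodic. We choose the origin of $x$ so that $\psi(0)=0$.

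The particle cannot outrun such a field. The lag $\chi=\psi-\theta$ behind the potential minimum obeys

$$d\chi=d\psi-\big(|h|\sin\chi+\sqrt{2\varepsilon}\,\xi\big)d\tau.$$

Let $\chi_0$ solve the same equation without $d\psi$, with $\chi(0)=\chi_0(0)=0$. The difference $\chi-\chi_0$ solves a linear equation with a bounded coefficient and the source $d\psi\ge0$. It is therefore nonnegative, and positive at $\tau=\pi$. By symmetry $\chi_0$ has zero mean, and it vanishes if $\varepsilon=0$. Since $\chi-q=\psi-\tau$ is periodic,

$$\nu\ge0\ \text{ for all }\varepsilon,\qquad q(\pi)>0\ \text{ if }q(0)=0\text{ and }\varepsilon=0.\tag{4}$$

## Deterministic motion in a rotating field

For $\varepsilon=0$, eq. (2) is solved by $q=2\arg\eta$, where

$$\eta'=K\eta\equiv\tfrac12(i\eta+p\bar\eta).\tag{5}$$

This is a traceless real linear system in the complex plane. Its propagator $M(\tau)$ from $\tau$ to $\tau+\pi$ has unit determinant and can be written as

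$$M(\tau)\eta=(\Delta+in_0)\eta+n\bar\eta,\qquad n_0^2-|n|^2=1-\Delta^2.\tag{6}$$

The half-trace $\Delta$ is independent of $\tau$ and analytic in $1/f$. The functions $n_0$ (real) and $n$ (complex) are $\pi$-periodic. If $|\Delta|<1$, then $M$ is conjugate to a rotation and $\Delta=\cos(\pi\nu/2)$. If $\Delta\ge1$, it has a positive eigenvalue and $\nu$ is a multiple of 4. As a rotation number, $\nu$ is continuous in $1/f$.

The relation $M'=KM-MK$ gives

$$n_0'=\mathrm{Im}(p\bar n),\qquad (e^{-i\tau}n)'=-in_0\bar h.\tag{7}$$

We integrate the second equation from $\tau-\pi$ to $\tau$, over which $e^{-i\tau}n$ changes sign. This yields

$$J(\tau)\equiv\mathrm{Re}(\bar pn)=\frac12\int_{\tau-\pi}^{\tau}n_0(s)\,\mathrm{Im}\big[h(\tau)\bar h(s)\big]\,ds.\tag{8}$$

The variation formula $\delta\,\mathrm{tr}M=\int_0^\pi\mathrm{tr}[M(\tau)\,\delta K]\,d\tau$, together with $p\propto1/f$, gives

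$$-f\,\partial_f\Delta=\frac\pi2\langle J\rangle.\tag{9}$$

The kernel in eq. (8) is nonnegative and not identically zero, because the field turns monotonically by $\pi$ over the integration range. The sign of $J$ is therefore controlled by $n_0$.

Suppose that $\nu<2$. The solution with $q(0)=0$ then has $0<q(\pi)<2\pi$. The lower bound is eq. (4), and $q(\pi)\ge2\pi$ would give $\nu\ge2$ by iteration. Hence $M(0)$ maps the vector $1$ into the upper half-plane, that is, $n_0(0)+\mathrm{Im}\,n(0)>0$.

If also $|\Delta|\le1$, then $|n_0|\ge|n|$, so $n_0(0)>0$. A zero of $n_0$ at another time would force $n=0$ there, and then $n_0\equiv0$ by eq. (7). Consequently,

$$n_0>0,\quad J\ge0,\quad\partial_f\Delta<0\qquad\text{whenever }|\Delta|\le1\text{ and }\nu<2.\tag{10}$$

We now lower $f$ from infinity, where $\Delta=0$ and $\nu=1$. By eq. (10), $\Delta$ increases strictly while it is below 1, and $\rho=(2/\pi)\arcsin\Delta$.

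In this range, put $S=\sqrt{1-\Delta^2}$. By eq. (7), the normalized density

$$P(q,\tau)=\frac{S}{2\pi\,[\,n_0+\mathrm{Im}(ne^{-iq})\,]}$$

solves the continuity equation of eq. (2). Its first moment is $\int e^{-iq}P\,dq=-i\bar n/(n_0+S)$. Averaging eq. (2), and using $n_0\ge S$ and eq. (9), we find

$$\rho=\Big\langle\frac{J}{n_0+S}\Big\rangle\le\frac{\langle J\rangle}{2S}=-\frac f2\,\partial_f\rho.$$

Thus $\rho$ grows at least as fast as $f^{-2}$, and it reaches 1 at some $f_c>0$.

At $f_c$, eq. (10) shows that $\Delta$ crosses 1 with nonzero slope. It cannot return to 1 at a lower frequency. At the first return we would still have $\nu=0$ by continuity, and eq. (10) would give a slope of the wrong sign.

We define the Floquet exponent $\mu$ and an effective amplitude $\alpha(f)>0$ by

$$\Delta=\cos(\pi\mu/2),\qquad\alpha^2=1-\mu^2.$$

Here $0<\mu<1$ for $f>f_c$, and $\mu$ is imaginary for $f<f_c$. We have proved that

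$$\rho=\begin{cases}1,&f\le f_c,\\[2pt]1-\sqrt{1-\alpha^2(f)},&f>f_c,\end{cases}\qquad\partial_f(f^2\rho)\le0\ \text{ for }f>f_c.\tag{11}$$

There is therefore a single transition and no further plateau, and the speed $f\rho$ has its only maximum at $f_c$. The function $\alpha(f)$ is analytic and equals 1 only at $f_c$, where $\gamma\equiv-f\partial_f\alpha^2>0$. Just above the threshold, $\nu\simeq\sqrt{\gamma(f-f_c)/f_c}$.

## Critical frequency for elliptic polarization

Let the field trace an ellipse with semi-axes $H_1\ge H_2>0$. Its orientation and phase can be absorbed into $\theta$ and $\tau$. We introduce

$$f_{1,2}=16e^{-2\pi z}H_{1,2},\qquad f_\pm=\tfrac12(f_1\pm f_2),$$

$$A=f_1/f,\quad B=f_2/f,\quad a=f_+/f,\quad b=f_-/f.$$

Then $h=A\cos\tau+iB\sin\tau$ and $p=a+be^{2i\tau}$.

We treat $\eta$ and $\bar\eta$ as independent and seek a Floquet solution of eq. (5) in the form

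$$\begin{pmatrix}\eta\\ \bar\eta\end{pmatrix}=e^{i\mu\tau/2}\sum_j(-1)^j\begin{pmatrix}d_{2j}\\-id_{2j+1}\end{pmatrix}e^{2ij\tau},\qquad|\mathrm{Re}\,\mu|<1.$$

The coefficients must decay rapidly and satisfy

$$(\mu+2k-1)d_k=w_{k-1}d_{k-1}-w_kd_{k+1},\tag{12}$$

where $w_k=a$ for even $k$ and $w_k=b$ for odd $k$.

For $k\ge1$, a decaying solution is $d_k=w_{k-1}d_{k-1}/G_k$, with $G_k=\mu+2k-1+w_k^2/G_{k+1}$. These continued fractions converge because their denominators grow linearly and have positive real parts.

This solution is the only decaying one for given $d_0$. Indeed, if $d_0=0$, we multiply eq. (12) by $\bar d_k$, sum over $k\ge1$ and take the real part. The result is $\sum_{k\ge1}(\mathrm{Re}\,\mu+2k-1)|d_k|^2=0$.

Therefore $d_1=ad_0/G(1+\mu)$, where

$$G(s)=s+\cfrac{b^2}{s+2+\cfrac{a^2}{s+4+\cfrac{b^2}{s+6+\cdots}}}.\tag{13}$$

Equation (12) is invariant under $k\to1-k$, $\mu\to-\mu$, so the other half of the chain gives $d_0=ad_1/G(1-\mu)$. A Floquet solution thus exists if and only if

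$$G(1+\mu)\,G(1-\mu)=a^2.\tag{14}$$

Every root also satisfies $\cos(\pi\mu/2)=\Delta$, so the roots in the strip form a single pair $\pm\mu$. Equation (14) thereby fixes $\alpha(f)$ at every frequency. For $f>f_c$, the speed is the unique root $\rho\in(0,1)$ of $G(\rho)G(2-\rho)=a^2$.

Setting $\mu=0$, we find that $f_c$ is the unique positive solution of

$$f_+=f_c+\cfrac{f_-^2}{3f_c+\cfrac{f_+^2}{5f_c+\cfrac{f_-^2}{7f_c+\cdots}}}.\tag{15}$$

For $f_-=0$ the fractions terminate, and we recover the results of ref. [3].

*Bounds.* Let $b>0$ and $f\ge f_c$. Since $G(s)>s$, eq. (14) gives $\alpha^2=\rho(2-\rho)<a^2$.

For a lower bound, note that $G$ increases when $a$ is replaced by the smaller value $b$. The Bessel recurrence then identifies it as $bI_{s/2-1}(b)/I_{s/2}(b)$. With $r=\rho/2$, the cross-product identity [15]

$$I_{r-1}I_{-r}-I_rI_{1-r}=\frac{2\sin\pi r}{\pi b}$$

turns eq. (14) into

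$$a^2-b^2\le\frac{2b\sin\pi r}{\pi I_r(b)I_{1-r}(b)}<4r(1-r)=\alpha^2.$$

The last inequality uses $I_r(b)>(b/2)^r/\Gamma(1+r)$ and the reflection formula for $\Gamma$. Since $a^2-b^2=AB$, we obtain $AB<\alpha^2<a^2$. At the threshold this reads

$$\sqrt{f_1f_2}<f_c<\tfrac12(f_1+f_2).\tag{16}$$

*Flat ellipses.* The variable $W=e^{i\tau/2}\bar\eta$ obeys $W'=h\bar W/2$. Let $\mathsf T$ be the real $2\times2$ matrix that propagates $(\mathrm{Re}\,W,\mathrm{Im}\,W)$ from $0$ to $\pi$. Then $\Delta=(\mathsf T_{21}-\mathsf T_{12})/2$.

The substitution $W=e^{(A/2)\sin\tau}X_1+ie^{-(A/2)\sin\tau}X_2$ gives

$$X_{1,2}'=\tfrac B2\sin\tau\;e^{\mp A\sin\tau}X_{2,1}.$$

Iterating, we obtain the explicit series

$$\Delta=\sum_{j\ \rm odd}\Big(\frac B2\Big)^j\int_{0<\tau_1<\dots<\tau_j<\pi}\sinh(A\Sigma_j)\prod_{l=1}^j\sin\tau_l\,d\tau_l,$$

where $\Sigma_j=\sin\tau_1-\sin\tau_2+\dots+\sin\tau_j$.

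Each $\Sigma_j$ is a sum of increments of the sine over disjoint subintervals of $[0,\pi]$, so $|\Sigma_j|\le1$. The first term of the series is $\pi BI_1(A)/2$, and the $j$th is at most $B^j\sinh A/j!$ in magnitude. Hence

$$\Big|\Delta-\frac\pi2BI_1(A)\Big|\le(\sinh B-B)\sinh A.\tag{17}$$

At the threshold, eq. (16) gives $A>1$, $AB<1$ and $B^2<H_2/H_1$. The relative error in eq. (17) is then $O(B^2\sqrt A)=O(B)$. It follows that $BI_1(A)\to2/\pi$ as $H_2/H_1\to0$. Using $B=AH_2/H_1$ and $I_1(A)\sim e^A/\sqrt{2\pi A}$, we arrive at

$$\frac{f_1}{f_c}=\ln\frac{H_1}{H_2}-\frac12\ln\Big(\frac\pi8\ln\frac{H_1}{H_2}\Big)+o(1).\tag{18}$$

## Particle motion with thermal noise

We return to a general waveform and define

$$N=\frac4{\pi^2}\big\langle n_0^2\big\rangle\Big|_{f=f_c}.\tag{19}$$

We shall prove that, on any compact interval of positive frequencies and for all sufficiently small $\sigma$,

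$$\left|\frac{\langle\dot x\rangle}{v_m}-1+\frac{\sinh\pi D}{\pi D\,|I_{iD}(\alpha D)|^2}\right|\le C\sigma^{2/3}\ln^3\frac1\sigma,\qquad D=\frac{f}{2\pi N\sigma},\tag{20}$$

with $\alpha=\alpha(f)$ as above. Here and below, $C$ and $c$ are positive constants that depend only on the waveform and the interval. We may assume that the interval contains $f_c$. For a circular field, $N=1$ and the left-hand side vanishes identically.

*Change of variables.* Let $K_\alpha$ be the operator (5) with $p\equiv\alpha$, and put $M_\alpha=e^{\pi K_\alpha}$. The maps $M=M(0)$ and $M_\alpha$ have equal trace and determinant, and both send $1$ into the upper half-plane. By the Cayley–Hamilton theorem, they have the same matrix in the positively oriented bases $(1,M1)$ and $(1,M_\alpha1)$, respectively. Hence $MQ=QM_\alpha$ for some $Q$ that has unit determinant and is analytic in $f$.

We introduce a new time $\hat\tau$ by $\hat\tau(0)=0$ and $\hat\tau'=4n_0^2/(\pi^2N)$, with $n_0$ evaluated at $f_c$. Then $\hat\tau'>0$ and $\langle\hat\tau'\rangle=1$. If $\Phi(\tau)$ is the propagator of eq. (5) from time $0$, the map

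$$R(\tau)=\Phi(\tau)\,Q\,e^{-\hat\tau K_\alpha}$$

is $\pi$-periodic. The substitution $\eta=RZ$ turns eq. (5) into $dZ/d\hat\tau=K_\alpha Z$.

Without noise, the angle $\phi=2\arg Z-\pi/2$ therefore obeys

$$d\phi/d\hat\tau=F(\phi)\equiv1-\alpha\cos\phi.$$

As a function of $(q,\tau)$, the difference $\phi-q$ is periodic in $q$ and changes by a constant when $\tau\to\tau+\pi$. This constant is zero, because both angles have the same noise-free mean rate. Thus $\phi-q$ is bounded, also on noisy paths. Since $\det R=1$, we have $\partial\phi/\partial q=|Re^{i\phi/2+i\pi/4}|^2$.

At $f_c$ we have $K_1Z=-e_*\det(e_*,Z)$, with $e_*=e^{i\pi/4}$. The periodic solution $\eta_c=Re_*$ then satisfies

$$M(\tau)\eta=\eta-\pi\eta_c\det(\eta_c,\eta).$$

Comparison with eq. (6) gives $n_0=\pi|\eta_c|^2/2$, so that $\hat\tau'=|\eta_c|^4/N$.

The generator of the noisy process is consequently

$$\partial_\tau+\hat\tau'\big[F\partial_\phi+\kappa\,g\,\partial_\phi\,g\,\partial_\phi\big],\qquad g=\frac{|Re^{i\phi/2+i\pi/4}|^2}{|\eta_c|^2},\qquad\kappa=N\varepsilon=\frac1D.$$

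We put $\delta=1-\alpha$ and take $|\phi|\le\pi$. The function $g$ equals 1 at $\phi=0$, $f=f_c$, and it is smooth in $\phi$ and $f$, uniformly in $\tau$. Since $\gamma>0$, we also have $|f-f_c|\le C|\delta|$. Therefore

$$|g^2-1|\le C(|\phi|+|\delta|),\qquad g+|\partial_\phi g|\le C.\tag{21}$$

Let $y(\phi)$ be continuous, piecewise smooth and $2\pi$-periodic, with mean 1. Its primitive differs from $\phi$ by a bounded function. Itô's formula applied to this primitive gives

$$\inf_{\phi,\tau}\mathcal Ly\le\nu\le\sup_{\phi,\tau}\mathcal Ly,\qquad\mathcal Ly=Fy+\kappa g\,\partial_\phi(gy).\tag{22}$$

We use eq. (22) in two ranges, separated by $\delta=-\delta_*$. Here $\delta_*=[C_1\kappa\ln(1/\kappa)]^{2/3}$, and $C_1$ is a large constant.

*Sliding and critical range, $\delta\ge-\delta_*$.* We choose $y$ with $\kappa\,\partial_\phi y+Fy$ constant. Equation (22) for $g\equiv1$ identifies this constant as $\nu_S(\alpha,D)$. Explicitly, $y=\nu_SY$, where

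$$Y(\phi)=\int_0^\infty e^{-\Psi}dt,\qquad\Psi(\phi,t)=\frac1\kappa\int_{\phi-\kappa t}^{\phi}F\,d\phi',\qquad\nu_S=\frac{2\pi}{\int_{-\pi}^{\pi}Y\,d\phi}.$$

Equations (21) and (22) now imply

$$|\nu-\nu_S|\le C\kappa\sup_\phi\big[(|\phi|+|\delta|)\,|\partial_\phi y|+y\big].\tag{23}$$

To estimate the right-hand side, we set

$$\ell=\kappa^{1/3},\qquad\Lambda=\ell+|\delta|^{1/2},\qquad L=\Lambda+|\phi|,\qquad E=-\inf\Psi\ge0.$$

We also put $m=1$ for $\delta\ge0$ and $m=\Lambda/\ell$ for $\delta<0$.

With $u=\kappa t/2$,

$$\Psi=t\delta+\alpha t\Big[1-\cos(\phi-u)\frac{\sin u}u\Big]\ge t\big[\delta+c\phi^2+c\min(1,\kappa^2t^2)\big].$$

For $u\ge1$ the inequality follows from $|\sin u|/u\le\sin1$. For $u<1$, we write the first bracket as $(1-\sin u/u)+(\sin u/u)[1-\cos(\phi-u)]$ and bound both terms quadratically.

It follows that $\Psi\ge ctL^2-Cm^3$:

- For $\delta\ge0$, we use $t\ell^2\le1+t\min(1,\kappa^2t^2)$.
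- For $\delta<0$, $\Lambda$ is small. The term $c\min(1,\kappa^2t^2)$ dominates $\Lambda^2$ when $t\ge C\Lambda/\kappa$, and otherwise $t\Lambda^2\le Cm^3$.

We average this bound and $\Psi\ge-E$ with weights $m^{-3}$ and $1-m^{-3}$, which gives

$$\Psi\ge-E-C+ctL^2/m^3.$$

Moreover, $|\partial_\phi\Psi|\le Ct(|\phi|+\kappa t)$ and $\kappa m^3\le L^3$. Integration over $t$ yields

$$Y\le Ce^Em^3/L^2,\qquad|\partial_\phi Y|\le Ce^Em^6/L^3.\tag{24}$$

The normalization obeys $\int Y\,d\phi\ge ce^E/(m^3\Lambda)$, as we check in the same two cases:

- For $\delta\ge0$, we have $E=0$, and $\Psi\le C$ on the set $|\phi|\le\Lambda$, $t\le\Lambda^{-2}$.
- For $\delta<0$, $\Psi$ is smallest when $[\phi-\kappa t,\phi]$ is the interval on which $F\le0$. That interval has width at most $C\Lambda$. Moving each endpoint outwards by up to $\kappa/\Lambda^2$ raises $\Psi$ by at most $C$. These choices cover an area $\kappa/\Lambda^4=1/(m^3\Lambda)$ in the $(\phi,t)$ plane.

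Thus $\nu_S\le Ce^{-E}m^3\Lambda$. The factors $e^{\pm E}$ cancel in $y$, and eqs. (23) and (24) give

$$|\nu-\nu_S|\le C\kappa m^9/\Lambda\le C\kappa^{2/3}m^9.$$

Since $m^3\le C\ln(1/\kappa)$, this proves eq. (20) in the present range. For $f\ge f_c$ the logarithm is absent.

*Locked range, $\delta<-\delta_*$.* We have $F\le-|\delta|/2$ for $|\phi|\le\phi_1=c|\delta|^{1/2}$. On this interval we take

$$y=y_0\,b_0(\phi)\big(e^{j(\phi+\phi_1)}-1\big),\qquad j=c|\delta|/\kappa,$$

and we set $y=0$ elsewhere in the period. The smooth cutoff $b_0$ equals 1 for $\phi\le0$ and decreases to 0 at $\phi_1$. Since $j\phi_1$ is large, normalization gives $y_0\le Cje^{-j\phi_1}$.

We also have $\partial_\phi y\le j(y+y_0)$. If the constant in $j$ is small enough, then

$$\mathcal Ly\le\big(-|\delta|/2+C\kappa j+C\kappa\big)y+C\kappa jy_0\le C\kappa jy_0.$$

Equations (4) and (22) yield

$$0\le\nu\le C\kappa^{-1}e^{-c|\delta|^{3/2}/\kappa}\le C\kappa,$$

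provided $C_1$ is large. The same bound holds for $\nu_S$, which is the case $g\equiv1$. This completes the proof of eq. (20).

*Size of the rounding.* At $f=f_c$, we rescale $\phi$ by $\ell$ and $t$ by $\ell^{-2}$. The bounds above justify dominated convergence, and the Gaussian integral over $\phi$ gives

$$\ell\int Y\,d\phi\to\sqrt{2\pi}\int_0^\infty t^{-1/2}e^{-t^3/24}\,dt.$$

Hence

$$1-\rho(f_c)\sim\frac{3\sqrt{2\pi}}{24^{1/6}\,\Gamma(1/6)}\Big(\frac{2\pi N\sigma}{f_c}\Big)^{1/3}.\tag{25}$$

The error in eq. (20) is therefore asymptotically smaller than the thermal effect that the formula describes.

For an ellipse, $N$ follows from the continued fraction. The kernel in eq. (8) is $AB\sin(\tau-s)$, so $\langle J\rangle=AB\langle n_0\rangle$. Near the threshold, $\Delta\simeq1+\pi^2(\alpha^2-1)/8$, and eq. (9) becomes $\gamma=2AB\langle|\eta_c|^2\rangle$. The periodic solution is unique up to a factor. We thus obtain

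$$N=\Big(\frac{\gamma}{2AB}\Big)^2\frac{\langle|\hat\eta|^4\rangle}{\langle|\hat\eta|^2\rangle^2},\qquad\hat\eta=\sum_j(-1)^jd_{2j}e^{2ij\tau}.\tag{26}$$

All quantities are taken at $f_c$, with $\gamma$ from eq. (14) and $d_k$ from eq. (12).

## Discussion and conclusions

The experiments of refs. [4,5] parametrize the field by its ellipticity $\beta$, so that $f_{1,2}=f_0\sqrt{1\pm|\beta|}$, where $f_0$ is the circular threshold. Expanding eqs. (14), (15) and (26) for small $\beta$ gives

$$\frac{f_c}{f_0}=1-\frac{13}{64}\beta^2+O(\beta^4),\qquad N=1+\frac{51}{128}\beta^2+O(\beta^4).$$

A weak ellipticity thus lowers the threshold and raises the effective temperature. At high frequency, eq. (17) gives $\rho\simeq AB/2=f_0^2\sqrt{1-\beta^2}/(2f^2)$, in agreement with the averaging result of ref. [4].

The threshold estimate of ref. [5] is $f_0(1-\beta^2)^{1/4}=\sqrt{f_1f_2}$. Equation (16) shows that it is a strict lower bound. The quasi-static value of ref. [6] is $f_2^2/f_1$, which is lower still. The first few levels of eq. (15) give the following values of $f_c/f_1$.

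| $H_2/H_1$ | Ref. [6] | Ref. [5] | Eq. (15) |
|---|---|---|---|
| $1/2$ | 0.250 | 0.707 | 0.723 |
| $1/10$ | 0.010 | 0.316 | 0.399 |

Both earlier expressions vanish as powers of $H_2/H_1$, whereas the true threshold (18) vanishes only logarithmically. A weak minor component suffices because it need only displace the particle from the point that is about to become a potential maximum. The major component then amplifies this displacement exponentially.

Pulsed fields are covered by the same theory. Suppose that $h$ takes the values $A$, $iB$, $-A$, $-iB$ for a quarter period each. Multiplying the two constant-field propagators gives

$$\Delta=\sinh(\pi A/4)\,\sinh(\pi B/4),$$

and eq. (11) provides the speed in closed form.

Our results retain the fixed elevation and the first-harmonic potential of ref. [3]. Within that model, the noise-free formulas are exact. For non-circular fields, eq. (20) is a weak-noise result. We have not evaluated its constant, and we do not claim that it is uniform as the ellipse collapses to a line. Likewise, eq. (18) describes the limit $\sigma\to0$ taken first. No new measurements or simulations are reported.

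In summary, the transition from synchronous to asynchronous transport keeps its circular-field form for all monotonically rotating fields that change sign after half a period. The waveform enters through an effective amplitude $\alpha(f)$ and, at weak noise, through a temperature factor $N$. For elliptic polarization both follow from a single continued fraction. Once $f_0$ and $\sigma$ have been calibrated in a circular field, the predictions contain no further adjustable parameter.
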